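\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{A Short Proof for Online Joint Replenishment\\ with Arbitrary Holding and Backlog Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Azar and Lewkowicz showed that the online Joint Replenishment Problem has a constant competitive algorithm even when every request has its own holding and backlog functions. Their ratios are 4 for a single item and 16 for multiple items. Shmoys, Suriyanarayana and Umboh reduced the multi-item ratio to 5 with a primal-dual algorithm. We give a short elementary proof of both theorems of Azar and Lewkowicz, with ratios 3 and 4. We cut each cost function into horizontal slices and let the algorithm pay for slices in the order in which they expire. The multi-item analysis then rests on one charging lemma and uses no linear programming.
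\end{abstract}

\section{Introduction}

The Joint Replenishment Problem (JRP) is a basic model of inventory management. Requests for items appear over time and are satisfied by orders. An order has a joint cost $c(r)$, plus a cost $c(v)$ for each item $v$ in it, whatever the quantity. In the make-to-stock version, requests are served by their deadlines and pay a holding cost for being early. In the make-to-order version, they are served afterwards and pay a backlog cost for being late.

Moseley, Niaparast and Ravi \cite{MNR} combined the two costs in an online model. They gave a 30-competitive algorithm when all requests share the same cost functions. Azar and Lewkowicz \cite{AL} removed this restriction, with ratio 4 for a single item and 16 for multiple items. Their multi-item analysis divides the services into six types, and then divides two of these types into four classes for each item. Shmoys, Suriyanarayana and Umboh \cite{SSU} obtained the ratios $(3+\sqrt5)/2$ and 5 with a primal-dual algorithm that maintains a ``wavefront'' dual solution.\footnote{We did not have the text of \cite{SSU} at hand, and report its ratios and method from memory of its abstract. No proof below depends on it.}

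We give a different algorithm whose analysis is short and self-contained.

\subsection{Our Results}

\begin{theorem}\label{thm:single}
Single-item online JRP with arbitrary, request-dependent, monotone holding and backlog functions has a deterministic polynomial-time 3-competitive algorithm.
\end{theorem}

\begin{theorem}\label{thm:multi}
Multi-item online JRP with arbitrary, request-dependent, monotone holding and backlog functions has a deterministic polynomial-time 4-competitive algorithm.
\end{theorem}

These imply the two theorems of \cite{AL}. To our knowledge, the second also improves the best known multi-item ratio. For a single item, the ratio of \cite{SSU} remains better.

Two choices keep the proof short. First, budgets are spent on slices of cost functions rather than on whole requests. A budget can then be exhausted exactly, and a slice is never paid twice. Second, an item is ordered only when the joint budgets have filled an account for it. The whole cost of the algorithm is then bounded in terms of its number of services, and it suffices to find $c(r)$ in the optimal cost for each service. We need no mature and premature items, no surplus backlog, and no dual solution.

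\subsection{Previous Work}

For online make-to-order JRP, Buchbinder et al.\ \cite{BKLMS} gave a 3-competitive algorithm, and Bienkowski et al.\ \cite{BBC} proved a deterministic lower bound of $2.754$. With hard deadlines and no holding costs, the optimal ratio is 2 \cite{BBC}. The single-item make-to-order problem is TCP acknowledgment, whose deterministic ratio is 2 \cite{DGS}. Offline JRP is NP-hard \cite{AJR} and has a $1.791$-approximation \cite{BBC}.

JRP is the two-level case of multi-level aggregation. With backlog costs only, trees of depth $D$ admit a $2D$-competitive algorithm \cite{ACKPZ}. Azar and Iluz \cite{AI} obtain polylogarithmic ratios, up to a factor $D$, for cost functions that rise and fall many times.

Our ingredients have earlier sources. Gupta, Kumar and Panigrahi \cite{GKP} decompose a monotone delay function into time windows with penalties. Our slices apply this idea to functions that first fall and then rise. The expiry of a slice is the virtual deadline of \cite{AL}, a priority also used in \cite{SSU}. Giving a service both a joint budget and per-item budgets follows \cite{MNR,AL}. Investing budgets in counters and prepaying future delay are techniques of Azar and Touitou \cite{AT19,AT20}. A standard argument in this area, used for example in \cite{BBC,AT19,ACKPZ}, is that a request left pending shows that a budget was spent on more urgent ones. Our contribution is the combination of these ideas and its analysis.

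\section{Preliminaries}

There is a set $V$ of items with costs $c(v)\ge0$, and a joint cost $c(r)>0$. (Section~\ref{sec:time} also covers $c(r)=0$.) The input is a finite sequence of requests $p=(v_p,a_p,d_p,c_p)$. Request $p$ asks for item $v_p$, is revealed at time $a_p$, and has deadline $d_p\ge a_p$. Serving it at time $t\ge a_p$ costs $c_p(t)\ge0$, where $c_p$ is non-increasing on $[a_p,d_p]$ and non-decreasing on $[d_p,\infty)$.

A \emph{service} that orders the items $U\subseteq V$ costs $c(r)+\sum_{v\in U}c(v)$, and may serve any requests for these items that have arrived. In the single-item problem every service costs $c>0$. A request is \emph{pending} from its arrival until it is served. Arrivals at time $t$ are revealed before the algorithm acts at $t$.

We write $\ALG$ for the algorithm and $\OPT$ for an arbitrary fixed feasible solution, and use the same symbols for their costs. Subtracting $c_p(d_p)$ from $c_p$ lowers both costs equally, so we assume $c_p(d_p)=0$.

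The functions in \cite{AL} are taken to be continuous. We need only that $c_p$ is left-continuous after $d_p$, where it may also take the value $\infty$. This includes hard deadlines, finite horizons and discrete time. Since every request must eventually be served, we let $c_p(t)\to\infty$. Remark~\ref{rem:bounded} treats bounded functions.

\begin{definition}
A \textbf{slice} of request $p$ is a pair $x=(p,\lambda)$ with $\lambda\ge0$. Its \textbf{window} is
\[
W(x)=\{t\ge a_p: c_p(t)\le\lambda\}.
\]
The window is a bounded interval that contains its right endpoint $e(x)$, the \textbf{expiry} of $x$. The \textbf{weight} $|X|$ of a set of slices is the Lebesgue measure of $\{\lambda:(p,\lambda)\in X\}$, summed over $p$. A solution \textbf{misses} $x$ if it serves $p$ outside $W(x)$.
\end{definition}

Serving $p$ at time $t$ misses exactly the slices with $\lambda<c_p(t)$. Hence
\begin{center}
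\emph{the cost of a solution is its service cost plus the weight of the slices it misses.}
\end{center}

As bookkeeping, our algorithms \emph{pay} the slices of pending requests from the bottom up. The paid slices of $p$ are those with $\lambda<z_p$, where $z_p$ starts at 0 and only grows. We call $p$ \emph{ready} at time $t$ if $c_p(t)\le z_p$. Both algorithms obey two rules:
\begin{itemize}
\item Only ready requests are served. Thus every slice that $\ALG$ misses is paid.
\item Time never moves past the expiry of an unpaid slice of a pending request.
\end{itemize}

\begin{definition}
A \textbf{sweep} of a set of pending requests with budget $b$ pays their unpaid slices in non-decreasing order of expiry. A request drops out if it is served. The sweep stops when weight $b$ has been paid or no request is left.
\end{definition}

A sweep takes no real time. Concretely, it advances an imaginary clock $\tau$ and raises each $z_p$ with $d_p\le\tau$ to $\max\{z_p,c_p(\tau)\}$. At a jump of the cost functions, it raises the values $z_p$ continuously, one request after another.

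\begin{observation}\label{obs:sweep}
Consider a sweep with budget $b$ at time $t$.
\begin{enumerate}
\item If one of its requests is still pending at the end, with an unpaid slice $y$, then the sweep paid weight $b$, all in slices that expire by $e(y)$.
\item A slice that it pays has $t$ in its window exactly when the request is ready at the moment of payment. Otherwise the window lies in $(t,\infty)$.
\end{enumerate}
\end{observation}

\begin{proof}
Part 1 follows from the stopping rule and the order of payment. For part 2, the slice being paid is $(p,z_p)$, whose window contains $t$ exactly when $c_p(t)\le z_p$. By the second rule, this window is an interval ending at or after $t$.
\end{proof}

\section{Holding and Backlog Costs - Single Item}

\subsection{Algorithm}

\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 1.} Repeat the following phases.

\smallskip
\textbf{Waiting Phase.} Let time run, paying the slices of pending requests as they expire. Stop as soon as
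\begin{itemize}
\item[(a)] weight $c$ has been paid in this phase, or
\item[(b)] an unpaid slice of a request left pending by the previous service expires. Do not pay this slice.
\end{itemize}

\textbf{Service Phase.} Make a service. Sweep all pending requests with budget $c$, serving each one as soon as it is ready.
}}

\medskip
The waiting phase enforces the second rule. Several services may occur at the same time, and we charge for each of them. Any pending request eventually ends the waiting phase. So if there are finitely many services, then all requests are served.

\subsection{Analysis}

\begin{theorem}\label{thm:alg1}
If Algorithm 1 makes $n$ services, then $\ALG\le 3nc$ and $nc\le\OPT$. In particular, it is 3-competitive.
\end{theorem}

Let $t_1\le t_2\le\cdots$ be the service times of $\ALG$, and let $t_0=-\infty$. The $i$th \emph{period} is $I_i=(t_{i-1},t_i]$. A period is \emph{idle} if $\OPT$ makes no service in it. Note that $\OPT$ misses every slice whose window lies in an idle period.

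\begin{lemma}\label{lem:period}
The slices paid in the $i$th waiting phase have their windows in $I_i$. Moreover, there are disjoint sets $X_1,X_2,\dots$ of weight $c$ each, such that the slices of $X_i$ expire by $t_i$ and were paid in the $i$th waiting phase or in the sweep of service $i-1$.
\end{lemma}

\begin{proof}
By (b), the $i$th waiting phase pays only for requests that arrived after $t_{i-1}$, and the slices it pays expire by $t_i$. This gives the first claim.

If the phase ends by (a), let $X_i$ be the slices it paid. If it ends by (b), then service $i-1$ left a request pending with an unpaid slice that expires at $t_i$. Let $X_i$ be the slices paid in the sweep of that service, and apply Observation~\ref{obs:sweep}(1). The sets are disjoint because no slice is paid twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg1}]
Each service costs $c$, and its two phases pay weight at most $c$ each. Hence $\ALG\le3nc$.

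The sweeps pay only for requests that are not ready. By Observation~\ref{obs:sweep}(2) and Lemma~\ref{lem:period}, all windows of $X_i$ therefore lie in $I_i$. So for every $i$, either $\OPT$ makes a service in $I_i$ or it misses all of $X_i$. Summing over the first $n$ periods gives $nc\le\OPT$. This also shows that the number of services is finite.
\end{proof}

\section{Holding and Backlog Costs - Multi Items}

With several items, a ready request can be served only if its item is ordered. We collect the slices paid for such requests in an \emph{account} of the item, and order the item when they cover its cost. Accounts start empty and are kept from one service to the next.

\subsection{Algorithm}

\noindent\fbox{\parbox{0.97\linewidth}{
\textbf{Algorithm 2.} Repeat the following phases.

\smallskip
\textbf{Waiting Phase.} As in Algorithm 1, with $c=c(r)$. Then start a service at the current time $t$.

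\smallskip
\textbf{Joint Phase.} Sweep all pending requests with budget $c(r)$. Whenever a slice whose window contains $t$ is paid, \emph{deposit} it in the account of its item. When the account of $v$ reaches weight $c(v)$, order $v$ and empty the account.

\smallskip
\textbf{Item Phase.} For each ordered item $v$, sweep the pending requests for $v$ with budget $c(v)$.

\smallskip
From the moment $v$ is ordered until the service ends, serve each request for $v$ as soon as it is ready.
}}

\medskip
Items of cost 0 are ordered at the start of every service. We charge $c(r)$ even for a service that orders nothing. By Observation~\ref{obs:sweep}(2), once $v$ is ordered at time $t$, all further slices paid for $v$ in that service have windows in $(t,\infty)$. In particular, none of them is deposited.

\subsection{Analysis}

\begin{theorem}\label{thm:alg2}
Algorithm 2 is 4-competitive.
\end{theorem}

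Define periods as before. The proof of Lemma~\ref{lem:period} used only the waiting phase and a sweep of all pending requests. The lemma therefore holds here with $c=c(r)$, the sweep being the joint phase.

Let $B$ be the set of slices paid in waiting phases, and let $L$ be the set of deposited slices that $\ALG$ misses.

\begin{lemma}\label{lem:cost}
If $\ALG$ makes $n$ services, then $\ALG\le 3n\,c(r)+|B|+|L|$.
\end{lemma}

\begin{proof}
Let $J$ be the slices paid in joint phases, and let $D\subseteq J$ be the deposited ones. Every order of $v$ empties an account of weight $c(v)$. So the item costs total at most $|D|$, and so does the weight paid in item phases. Every other slice missed by $\ALG$ lies in $B$, $L$ or $J\setminus D$. Hence
\[
\ALG\le n\,c(r)+2|D|+|J\setminus D|+|B|+|L|,
\]
and $2|D|+|J\setminus D|\le2|J|\le 2n\,c(r)$.
\end{proof}

Two lower bounds on $\OPT$ complete the analysis.

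\begin{lemma}\label{lem:count}
If $\ALG$ makes at least $n$ services, then $n\,c(r)\le\OPT$.
\end{lemma}

\begin{lemma}\label{lem:late}
We have $|B|+|L|\le\OPT$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:alg2}]
By Lemma~\ref{lem:count} there are finitely many services, so all requests are served. The three lemmas give $\ALG\le3\,\OPT+\OPT$.
\end{proof}

Since $|B|$ and $|L|$ are each at most $n\,c(r)$, Lemmas~\ref{lem:cost} and~\ref{lem:count} alone give ratio 5. Lemma~\ref{lem:late} is needed only to reach 4.

\subsection{Analyzing the accounts}

We prove the charging lemma from which both lower bounds follow.

\begin{definition}
The slices deposited for $v$ between two consecutive orders of $v$ by $\ALG$, at times $s\le s'$, form a \textbf{batch}. We take $s=-\infty$ before the first order and $s'=\infty$ after the last. A slice $x$ of the batch is \textbf{safe} if $\OPT$ makes no service in $(s',e(x)]$. This holds in particular if $e(x)\le s'$.
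\end{definition}

Let $G$ be the set of slices, paid in waiting or joint phases, that are safe or are missed by $\OPT$. Let $k$ be the number of periods that are not idle.

\begin{lemma}\label{lem:charge}
We have $k\,c(r)+|G|\le\OPT$.
\end{lemma}

\begin{proof}
The joint costs of $\OPT$ cover $k\,c(r)$, and the slices of $G$ that $\OPT$ misses cover themselves. We charge the rest of $G$ to the item costs of $\OPT$ and to item-phase slices that it misses. A batch of $v$ has weight at most $c(v)$. So it suffices to find $c(v)$ for every batch that contains a safe slice $x$ not missed by $\OPT$. Let $s,s'$ be the times of such a batch, and let $p$ be the request of $x$.

If $\OPT$ orders $v$ in $(s,s']$, charge the batch to that order.

Otherwise, since $x$ is safe, $\OPT$ does not order $v$ in $(s,e(x)]$. It serves $p$ inside $W(x)$, hence at a time at most $s$. Thus $s$ is finite and $a_p\le s$. The slice $x$ was deposited in a later service than the order at $s$. So $p$ was still pending, and $x$ unpaid, at the end of the item phase for that order. By Observation~\ref{obs:sweep}, this phase paid weight $c(v)$ in slices of $v$ with windows in $(s,e(x)]$. $\OPT$ misses all of them, and we charge the batch to them.

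Different batches of $v$ have disjoint intervals $(s,s']$ and are preceded by different item phases. Hence nothing is charged twice.
\end{proof}

\subsection{Analyzing the periods}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
By Lemma~\ref{lem:charge}, it suffices to show that $X_i\subseteq G$ whenever $I_i$ is idle, since these sets are disjoint and have weight $c(r)$ each.

Let $x\in X_i$, so $e(x)\le t_i$. If $x$ was not deposited, then $W(x)\subseteq I_i$ by Lemma~\ref{lem:period} or Observation~\ref{obs:sweep}(2), and $\OPT$ misses $x$. If $x$ was deposited, this happened at time $t_{i-1}$, so its batch has $s'\ge t_{i-1}$. Then $(s',e(x)]\subseteq I_i$, and $x$ is safe.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:late}]
The waiting phases of non-idle periods pay weight at most $k\,c(r)$. By Lemma~\ref{lem:period}, $\OPT$ misses the rest of $B$, which therefore lies in $G$.

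Now let $x$ be a deposited slice whose batch has $s'\le e(x)$. Its window contains the time of the deposit, and hence also $s'$. As $x$ is paid, its request is ready at $s'$ and is served then, so $x\notin L$. Every slice of $L$ is therefore safe, and $L\subseteq G$. Since $B$ and $L$ are disjoint, Lemma~\ref{lem:charge} finishes the proof.
\end{proof}

\subsection{Analyzing the running time}\label{sec:time}

\begin{proof}[Proof of Theorems~\ref{thm:single} and~\ref{thm:multi}]
Let $m$ be the number of requests. Take as $\OPT$ the solution that serves each request separately at its deadline. Theorem~\ref{thm:alg1} then shows that Algorithm 1 makes at most $m$ services. If $c(v)\le c(r)$ for all $v$, Lemma~\ref{lem:count} likewise shows that Algorithm 2 makes at most $2m$ services.

Each phase has $O(m+|V|)$ events: a request arrives, becomes ready or is served, an item is ordered, or the phase ends. To find the next event, we compute when sums of terms $\max\{0,c_p(\tau)-z_p\}$, over requests with $d_p\le\tau$, reach given values. The algorithm of \cite{AL} needs the same kind of computation to trigger its services. For tabulated or piecewise linear functions it takes polynomial time.

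It remains to handle the items with $c(v)>c(r)$. As suggested in \cite{AL}, we treat each of them separately, running Algorithm 1 on its requests with $c=c(v)$. If this run makes $n_v$ services, its true cost is at most $n_v(3c(v)+c(r))\le4n_v c(v)$. By Theorem~\ref{thm:alg1}, $n_v c(v)$ is at most what $\OPT$ spends on the item cost of $v$ and on the requests for $v$. After all these costs are removed, what remains of $\OPT$ is a feasible solution for the other items, on which we run Algorithm 2. The combined ratio is thus 4. If $c(r)=0$, the other items are free, and we serve their requests at their deadlines.
\end{proof}

\begin{remark}\label{rem:bounded}
If backlog functions may be bounded and every request must be served in finite time, no deterministic algorithm is competitive: take $c_p=0$ and release a new request after each service. One may instead let an unserved request pay $\lim_{t\to\infty}c_p(t)$, so that it misses exactly its slices of finite expiry. Our bounds hold in this model too. Call only slices of finite expiry safe, and regard $(t_n,\infty)$ as one more period, whose waiting phase never ends. The proofs for Algorithm 2 are unchanged. For Algorithm 1, use $\ALG\le2nc+|B|$, where $|B|\le\OPT$ by the first claim of Lemma~\ref{lem:period}.
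\end{remark}

\section{Conclusion and Open Problems}

Paying for slices in order of expiry gives a short proof that online JRP with arbitrary holding and backlog costs has competitive ratio at most 4. A gap remains between this bound and the lower bound of $2.754$ \cite{BBC}. It would also be interesting to know whether accounts and sweeps, applied at every node of a tree of depth $D$, give an $O(D)$-competitive algorithm for multi-level aggregation with holding costs.

\end{document}
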